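\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Cl}{\mathbf{C}\mathrm{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathsf{B}}
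\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\V}{V\!}
\newcommand{\e}{\epsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\cone}{/\!\!/}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Factorisation of equivariant spectral triples]{Factorisation of equivariant spectral triples\\ for compact connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a compact connected Lie group. \'Ca\'ci\'c and Mesland proved that a principal \(G\)-spectral triple is the Kasparov product of an orbitwise cubic Dirac operator with a spectral triple on the base. We show that a vertical geometry alone suffices for such a factorisation; the action need not be free if the crossed product is taken as the base. Conversely, every class that factorises is represented by a spectral triple with a vertical geometry. We then remove all hypotheses on the spectral triple: if the base satisfies the UCT and has finitely generated \(K\)-theory, then every equivariant \(K\)-homology class factorises, and does so uniquely. This is sharp. If the \(K\)-theory of the base is finitely generated over \(R(G)\) but not over \(\bZ\), then existence and uniqueness both fail.
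\end{abstract}

\maketitle
\tableofcontents

When does a Dirac operator with symmetry come from the orbit space? On the total space of a principal bundle, an invariant Dirac operator splits, up to terms of order zero, into an operator along the orbits and the lift of an operator on the base, and this splitting realises a Kasparov product~\cite{CS,KS}. Kasparov~\cite{Kas16} treats general \(G\)-manifolds by letting a crossed product stand in for the base. For noncommutative algebras, Forsyth--Rennie~\cite{FR} found sufficient conditions for factorisation when the group is Abelian. \'Ca\'ci\'c--Mesland~\cite[\S2.4]{CM} then proved a factorisation theorem for every compact connected Lie group \(G\). They assume that the action is principal, that the spectral triple carries a \emph{vertical geometry}, and that it satisfies further conditions of completeness, density and faithfulness together with a \emph{strong connection condition}.

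Work in the opposite direction starts from a spectral triple on the base. Extending constructions for equicontinuous crossed products~\cite{HSWZ}, Schwieger--Wagner~\cite{SW} and Wagner~\cite{Wagner} lift such a triple to a free action and to a saturated Fell bundle, respectively, subject to uniform bounds on commutators. All of these conditions are sufficient conditions. Some condition is needed, since Goffeng--Mesland~\cite{GM} observed that the \(K\)-homology of a Cuntz algebra cannot be reached from its fixed point algebra. In this work, we give conditions that are also necessary, first on the \(K\)-homology class and then on the algebra.

\subsection*{Overview of results}
In \S\ref{sec1}, we attach to any separable \(G\)-\(C^\ast\)-algebra \(A\) the \emph{base} \(\sB = G \ltimes (\Cl(\fg^\ast) \hot A)\) and a class \(\eta_A \in KK^G(A,\sB)\). For a principal action, \(\sB\) is Morita equivalent to the base \((\Cl(\fg^\ast) \hot A)^G\) of~\cite{CM}, and \(\eta_A\) becomes the wrong-way class constructed there. We say that a class \emph{factorises} if it lies in the range of
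\[
 \eta_A^\ast : KK_\ast(\sB,\bC) \to KK^G_\ast(A,\bC), \qquad y \mapsto \eta_A \hot_\sB y.
\]

In \S\ref{sec2}, we prove that every \(G\)-spectral triple with a vertical geometry factorises, both as an operator and as a class (Theorem~\ref{factor}). This extends the theorem of \'Ca\'ci\'c--Mesland to arbitrary actions and dispenses with their other conditions. We then show that \emph{every} class on the base lifts to a spectral triple with a vertical geometry (Theorem~\ref{lift}). Unlike~\cite{SW,Wagner}, we impose no bounds, but we do not prescribe the operator on the base. It follows that a class factorises if and only if it has a representative with a vertical geometry.

In \S\ref{sec3}, we turn to spectral triples with no additional structure. Our main result (Theorems~\ref{bijective} and~\ref{sharp}) is the following dichotomy. Let \(A\) be trivially graded, and suppose that \(\sB\) satisfies the universal coefficient theorem (UCT).
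\begin{enumerate}
\item If \(K_\ast(\sB)\) is a finitely generated group, then \(\eta_A^\ast\) is \emph{bijective}.
\item If \(K_\ast(\sB)\) is finitely generated as a module over the representation ring \(R(G)\), but not as a group, then \(\eta_A^\ast\) is \emph{neither injective nor surjective}.
\end{enumerate}
There is no hypothesis on \(\pi_1(G)\). The first case includes \(\mathrm{SU}_q(2)\) over the Podle\'s sphere, \(S^7_\theta\) over \(S^4_\theta\), and all crossed products of closed manifolds by \(\bZ^m\). It can be read as a version for connected groups of the dual Green--Julg theorem for discrete groups~\cite[Thm.\ 20.2.7]{Bl}. It is also analogous to the Adams isomorphism, whose dependence on a finiteness condition was isolated by Sanders~\cite{Sanders}. As an application, we remove the remaining hypotheses from the two index vanishing theorems of~\cite[\S\S2.3--2.4]{CM}.

\subsection*{Notation}
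Throughout, \(G\) is a compact connected Lie group of dimension \(m\). We fix an \(\Ad\)-invariant inner product on its Lie algebra \(\fg\) and an orthonormal basis \(\{\e_i\}\) with dual basis \(\{\e^i\}\). Algebras and modules are \(\bZ_2\)-graded, and brackets are supercommutators. The Clifford algebra \(\Cl(\fg^\ast)\) has odd skew-adjoint generators \(\gamma_i\), corresponding to \(\e^i\), with \([\gamma_i,\gamma_j] = -2\delta_{ij}\). We put \(KK_n(A,B) = KK(\Cl_n \hot A,B)\).

For a separable \(G\)-\(C^\ast\)-algebra \((A,\alpha)\), let \(\V A = \Cl(\fg^\ast) \hot A\), and write \(\V A^G\) for its fixed points. The vertical algebra of~\cite{CM} is canonically isomorphic to \(\Cl_m \hot \V A\); we omit the factor \(\Cl_m\), which only shifts degrees. The superscript \(1\) denotes the \(C^1\)-vectors of a representation of \(G\). For a regular self-adjoint operator \(D\), let \(F_D = D(1+D^2)^{-1/2}\), and let \(\Lip(D)\) be the span of the homogeneous adjointable operators that preserve \(\Dom D\) and have bounded supercommutator with \(D\). The letter \(C\) denotes a positive constant that may change from line to line.

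\section{The wrong-way class of an arbitrary action}\label{sec1}

For a principal action, the orbitwise Dirac operator defines a \(KK\)-cycle over the fixed point algebra~\cite{Wahl,CM}. In this section, we view it instead as an unbounded multiplier of the crossed product, where it defines a cycle for every action. We also find a bounded representative that does not depend on the vertical metric.

\subsection{Equivariant unbounded cycles}
We use the definition of~\cite[\S1.1]{CM}, except that we require neither faithfulness nor differentiability of the vectors in \(\Dom D\).

\begin{definition}
An \emph{\(n\)-multigraded \(G\)-spectral triple} \((\cA,H,D;U)\) for \(A\) consists of:
\begin{enumerate}
\item a non-degenerate covariant representation of \(\Cl_n \hot A\) on a separable graded Hilbert space \(H\), on which \(G\) acts by even unitaries \(U_g\);
\item an odd \(G\)-invariant self-adjoint operator \(D\) that supercommutes with \(\Cl_n\) and satisfies \(A(D+\iu)^{-1} \subseteq \bK(H)\);
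\item a dense graded \(G\)-invariant \(\ast\)-subalgebra \(\cA \subseteq A^1\) that acts by elements of \(\Lip(D)\), such that \(\cA^G\) is dense in \(A^G\).
\end{enumerate}
It is \emph{complete} if \(A\) has an approximate unit of even positive contractions \(\phi_k \in \cA^G\) with \(\sup_k \norm{[D,\phi_k]} < \infty\).
\end{definition}

We need two standard criteria for equivariant Kasparov modules with invariant self-adjoint operators; here \(a\) ranges over the algebra acting on the left.
\begin{enumerate}
\item[(S)] If \(a[F,F']a^\ast \geq 0\) modulo compacts, then \((X,F)\) and \((X,F')\) have the same class~\cite[Lemma 11]{Sk}.
\item[(CS)] A module \((X \hot_B H_0,F)\) represents the product of \((X,F_1)\) and \((H_0,F_2)\) if \(a[F_1 \hot 1,F]a^\ast \geq 0\) modulo compacts and the operator \(\xi \mapsto F(x \otimes \xi) - (-1)^{|x|}x \otimes F_2\xi\) is compact for all homogeneous \(x \in X\); see~\cite[Thm.\ A.3]{CS} and~\cite[\S2]{Kas88}.
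\end{enumerate}
In each case, we obtain positivity from the following lemma.

\begin{lemma}[cf.\ Ku\v{c}erovsk\'y~\cite{Kuc}]\label{positive}
Let \(D\) be an odd regular self-adjoint operator on a Hilbert module, and let \(Y\) be odd, bounded and self-adjoint. If
\[
 q(\xi) \coloneqq \ip{D\xi}{Y\xi} + \ip{Y\xi}{D\xi} \geq -C\ip{\xi}{\xi}
\]
on a core for \(D\), then \([Y,F_D] \geq -C(1+D^2)^{-1/2}\).
\end{lemma}

\begin{proof}
The inequality extends to \(\Dom D\). For \(\mu \geq 1\), let \(Q_\pm = (D \pm \iu\mu)^{-1}\). Since \(DQ_\pm = 1 \mp \iu\mu Q_\pm\) and \(Y = Y^\ast\), we have \(q(Q_\pm\xi) = \ip{\xi}{(YQ_\pm + Q_\mp Y)\xi}\). Adding the two resulting inequalities gives
\[
 [Y,D(\mu^2+D^2)^{-1}] \geq -C(\mu^2+D^2)^{-1}.
\]
Now put \(\mu^2 = 1+s^2\) and apply the strongly convergent integral \(\frac{2}{\pi}\int_0^\infty \du s\).
\end{proof}

\subsection{Vertical analysis over the crossed product}
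The \emph{base} of \(A\) is the crossed product \(\sB = \sB_G A \coloneqq G \ltimes \V A\), endowed with the trivial \(G\)-action. Let \(u_g \in M(\sB)\) be the canonical unitaries. For \(\pi \in \widehat G\), let \(P_\pi \in M(\sB)\) be the isotypical projection. The elements \(\omega u(f)\), where \(\omega \in \V A\) and \(f\) is a matrix coefficient of \(G\), span a dense subspace of \(\sB\).

Following~\cite[\S1.2]{CM}, a \emph{vertical metric} is a positive invertible \(\Ad\)-invariant symmetric matrix \(\rho = (\rho_{ij})\) whose entries are even, self-adjoint, central, \(G\)-invariant multipliers of \(A\). Put \(\sigma = \rho^{1/2}\) and \(c_i = \sum_j \sigma_{ij}\gamma_j\), so that \([c_i,c_j] = -2\rho_{ij}\).

Let \(X\) be a Hilbert module on which \(\sB\) acts non-degenerately. On \(X^\alg = \bigoplus^\alg_\pi P_\pi X\), define \(\partial_i = \du u(\e_i)\) and \(\Delta = -\sum_i \partial_i^2\). Then \(\Delta P_\pi = \Omega_\pi P_\pi\) for scalars \(\Omega_\pi\) tending to infinity, and \(X^1 = \Dom(1+\Delta)^{1/2}\). The \emph{vertical Dirac operator} of~\cite[\S1.3]{CM} is the closure of
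\[
 D_v = \sum_i c_i\partial_i - \frac16 \sum_{i,j,k} \ip{\e_i}{\rho^{-1}[\e_j,\e_k]}\,c_ic_jc_k.
\]
We also use the bounded operator
\[
 F_v = \sum_j \gamma_j R_j, \qquad R_j \coloneqq \partial_j(1+\Delta)^{-1/2}.
\]
Both are odd and \(G\)-invariant, and both are bounded and self-adjoint on each \(P_\pi X\). In particular, \(D_v\) is regular and self-adjoint. The Clifford relations give \(D_v^2 = \sum_{i,j} \partial_i^\ast\rho_{ij}\partial_j\) up to terms of order at most one in the \(\partial_i\), which are \(O(1+\Omega_\pi^{1/2})\) on \(P_\pi X\). Hence
\begin{equation}\label{elliptic}
 C^{-1}\Omega_\pi - C \leq D_v^2 \leq C(1+\Omega_\pi) \quad\text{on } P_\pi X,
\end{equation}
where \(C\) depends only on \(G\) and \(\rho\), and so \(\Dom D_v = X^1\). Next, \(D_v\) commutes with \(R_j\), and \([D_v,\gamma_j] + 2\sum_i \sigma_{ij}\partial_i\) is bounded. Therefore
\begin{equation}\label{garding}
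 [D_v,F_v] = 2(1+\Delta)^{-1/2}\sum_{i,j}\partial_i^\ast\sigma_{ij}\partial_j + \text{bounded} \geq -C \quad\text{on } X^\alg.
\end{equation}

\begin{propdef}\label{eta}
View \(\sB\) as a Hilbert \(\sB\)-module on which \(A\) and \(G\) act by left multiplication. For every \(\rho\), the data \((A^1,\sB,D_v;u)\) form an unbounded \(KK^G\)-cycle with the same class as \((\sB,F_v)\). We call this class \(\eta_A \in KK^G(A,\sB)\) the \emph{wrong-way class} of \(A\).
\end{propdef}

\begin{proof}
For \(a \in A^1\), we have \([D_v,a] = \sum_i c_i\,\du\alpha(\e_i)(a)\). Moreover, \(aP_\pi \in \sB = \bK_\sB(\sB)\) and \(\norm{P_\pi(D_v+\iu)^{-1}} \to 0\) by~\eqref{elliptic}, so \(a(D_v+\iu)^{-1}\) is compact. Thus \(D_v\) defines a cycle, and for the same reasons so does \(S = \sum_i \gamma_i\partial_i\). Since \(S^2 = \Omega_\pi + O(1+\Omega_\pi^{1/2})\) on \(P_\pi\sB\), we have \(\norm{(F_v-F_S)P_\pi} \to 0\). Hence \(F_v\) is a locally compact perturbation of \(F_S\), and \((\sB,F_v)\) is a Kasparov module. It has the same class as \(D_v\) by~\eqref{garding}, Lemma~\ref{positive} and (S).
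\end{proof}

\begin{example}\label{principal}
Let \(p = P_{\mathbf 1}\) correspond to the trivial representation. The map \(\omega \mapsto \omega p\) identifies \(\V A^G\) with \(p\sB p\), and the module \(L^2_v(\V A)\) of~\cite{CM} with \(\sB p\). Recall that \(\alpha\) is \emph{principal} if the functions \(g \mapsto a\alpha_g(a')\) span a dense subspace of \(C(G,A)\). These functions represent the elements \(apa'\), so in this case \(p\) is full. Then \(\eta_A \hot_\sB [\sB p]\) is represented by \((L^2_v(\V A),D_v)\), which is the wrong-way cycle of~\cite[\S1.4]{CM}.
\end{example}

\section{Factorisation and vertical geometry}\label{sec2}

In this section, we show that a vertical geometry is exactly what is needed for factorisation. The point is that the wrong-way cycle lives on the free module of rank one over \(\sB\), so that the horizontal Dirac operator is itself a spectral triple for the base.

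\subsection{From vertical geometry to factorisation}
Let \((\cA,H,D;U)\) be an \(n\)-multigraded \(G\)-spectral triple for \(A\), and put \(\V\cA = \Cl(\fg^\ast) \hot \cA\).

\begin{definition}\label{weak}
A \emph{weak vertical geometry} consists of a vertical metric \(\rho\) and an extension of the covariant representation on \(H\) to \(\Cl_n \hot \V A\), such that every \(\omega \in \V\cA\) preserves \(\Dom D \cap H^1\) and \([D-D_v,\omega]\) is bounded on this subspace.
\end{definition}

\begin{example}[\'Ca\'ci\'c--Mesland~{\cite[\S2.2]{CM}}]\label{CMexample}
A vertical geometry \((\rho,c)\) on a complete \(G\)-spectral triple in the sense of~\cite{CM} is a weak vertical geometry. Indeed, \(\Dom D \cap \cA H\) is then contained in \(H^1\) and preserved by the operators \(\sigma_{ij}\) and \(c(\e_i^\flat) = \sum_j(\rho^{-1})_{ij}c_j\). Their supercommutators with \(D-D_v\) become bounded after multiplication by any element of \(\cA\). Since \(\gamma_j = \sum_i \sigma_{ji}c(\e_i^\flat)\), the Leibniz rule gives the claim. If \(Z\) is a remainder, then \(\overline{D-Z}\) has the same vertical geometry and the same class as \(D\), so that what follows also applies to \(\overline{D-Z}\).
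\end{example}

Fix a weak vertical geometry, so that \(\sB\) acts on \(H\). On each \(P_\pi H\), the operator \(D\) is self-adjoint and \(D_v\) is bounded. Hence \(D-D_v\) is essentially self-adjoint on the core \(\cD \coloneqq \Dom D \cap H^\alg\) of \(D\). Its closure \(D_h\) is the \emph{horizontal Dirac operator}. Expanding a vector into isotypical components shows that \(\Dom D_h \cap H^1 = \Dom D \cap H^1\), and that \(D = D_v + D_h\) on this subspace. Let \(\cB \subseteq \sB\) consist of the elements that act by operators in \(\Lip(D_h)\).

\begin{proposition}[cf.\ Kasparov~\cite{Kas16}]\label{horizontal}
The data \((\cB,H,D_h)\) form an \(n\)-multigraded spectral triple for \(\sB\), and \(\cB \cap \sB^1\) is dense in \(\sB\).
\end{proposition}

\begin{proof}
Here \(\sB^1\) refers to left multiplication by \(u\). Let \(\omega \in \V\cA\), and let \(f\) be a matrix coefficient. By Definition~\ref{weak}, \(\omega \in \Lip(D_h)\), while \(u(f)\) commutes with \(D_h\). Thus \(\omega u(f) \in \cB \cap \sB^1\). Moreover,
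\[
 \omega u(f)(D_h+\iu)^{-1} = \omega(D+\iu)^{-1} \cdot (D+\iu)(D_h+\iu)^{-1}u(f)
\]
is the product of a compact operator and a bounded one.
\end{proof}

Now let \(p = \sum_{\pi \in \Pi}P_\pi \in M(\sB)\), where \(\Pi \subseteq \widehat G\) is any subset for which \(p\) is full. One can always take \(p = 1\), and for a principal action one can take \(p = P_{\mathbf 1}\). Put
\[
 X = \sB p, \qquad \cX = (\cB \cap \sB^1)p, \qquad H_0 = pH, \qquad D_0 = D_h|_{H_0}.
\]
Then \((p\cB p,H_0,D_0)\) is a spectral triple for \(p\sB p\), which we endow with the trivial \(G\)-action. Multiplication defines an equivariant isometry \(M : X \hot_{p\sB p} H_0 \to H\), which is unitary because \(p\) is full. By the Leibniz rule for \([D_h,\cdot\,]\), the formula
\[
 \nabla : \cX \to \bL(H_0,X \hot_{p\sB p} H_0), \qquad \nabla(x) = M^\ast[D_h,x]|_{H_0},
\]
defines an equivariant Hermitian \(D_0\)-connection. As usual, we set
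\[
 (1 \hot_\nabla D_0)(x \otimes \xi) = \nabla(x)\xi + (-1)^{|x|}x \otimes D_0\xi.
\]

\begin{theorem}\label{factor}
Let \((\cA,H,D;U)\) be a \(G\)-spectral triple with a weak vertical geometry for an arbitrary separable \(G\)-\(C^\ast\)-algebra \(A\). Then
\begin{equation}\label{operators}
 D = M(D_v \hot 1 + 1 \hot_\nabla D_0)M^\ast
\end{equation}
on \(\cX \cdot \Dom D_0\), which is a core for \(D\) if the triple is complete. Whether or not it is complete,
\begin{equation}\label{classes}
 [D] = \eta_A \hot_\sB [D_h] = [(X,D_v)] \hot_{p\sB p} [(H_0,D_0)] \in KK^G_n(A,\bC).
\end{equation}
\end{theorem}

\begin{proof}
If \(x \in \cX\) and \(\xi \in \Dom D_0\), then \(x\xi \in \Dom D_h \cap H^1\), and
\[
 D(x\xi) = (D_vx)\xi + [D_h,x]\xi + (-1)^{|x|}xD_0\xi.
\]
This is~\eqref{operators}.

Next, suppose that the triple is complete. Choose smooth functions \(\chi,\chi'\) that vanish near \(0\) and satisfy \(\chi(1) = 1\) and \(\chi'\chi = \chi\). The elements \(e = \chi(\phi_k)P_\pi\) and \(e' = \chi'(\phi_k)P_\pi\) lie in \(\cB \cap \sB^1\). Pick an even element \(j\) of the dense ideal \(\cB p\cB\) of \(\cB\) with \(\norm{e'-j} < 1\). The Neumann series shows that \(1-e'+j\) is invertible in \(\cB + \bC 1\), so that \(e = e'(1-e'+j)^{-1}je \in \cX\cB\). Hence \(\chi(\phi_k)\xi \in \cX \cdot \Dom D_0\) for \(\xi \in P_\pi\Dom D\). Since \(\sup_k\norm{[D,\chi(\phi_k)]} < \infty\), these vectors are bounded in the graph norm, and so they converge weakly to \(\xi\) in the graph of \(D\). Thus \(\cX \cdot \Dom D_0\) is a core.

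We now prove the first equality of~\eqref{classes} by applying (CS) to \(F_v\), \(F_{D_h}\) and \(F_D\). Since \([F_{D_h},b]\) is compact for \(b \in \sB\), the connection condition amounts to compactness of \((F_D-F_{D_h})b\). It suffices to take \(b = P_\pi\phi\) with \(\phi \in A^G\), since these elements generate a dense right ideal. For \(\mu \geq 1\), the operator
\[
 \bigl((D \pm \iu\mu)^{-1} - (D_h \pm \iu\mu)^{-1}\bigr)P_\pi\phi = -(D_h \pm \iu\mu)^{-1}\,D_vP_\pi\,(D \pm \iu\mu)^{-1}\phi
\]
is compact with norm \(O(\mu^{-2})\). Integrating as in Lemma~\ref{positive} proves the claim.

For positivity, let \(\phi \in \cA^G\) be even and self-adjoint, and put \(Y = \phi F_v\phi = \sum_j \phi^2\gamma_jR_j\). The operators \(R_j\) preserve \(\cD\) and commute with \(D_h\), while \(\phi^2\gamma_j \in \V\cA\) and \([D_v,\phi] = 0\). Hence, by~\eqref{garding},
\[
 [D,Y] = \sum_j[D_h,\phi^2\gamma_j]R_j + \phi[D_v,F_v]\phi \geq -C_\phi \quad\text{on } \cD.
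\]
Lemma~\ref{positive} gives \([Y,F_D] \geq -C_\phi(1+D^2)^{-1/2}\). Since \([F_D,\phi]\) is compact, it follows that \(a\phi[F_v,F_D]\phi a^\ast\) is positive in the Calkin algebra for every \(a \in A\). Letting \(\phi\) run through an approximate unit, we conclude that \(a[F_v,F_D]a^\ast\) is positive there too.

Finally, \([X]\) is inverse to the class of the inclusion \(p\sB p \subseteq \sB\), and \([D_h]\) restricts along this inclusion to \([D_0]\). Thus \([D_h] = [X] \hot_{p\sB p} [D_0]\), which gives the second equality.
\end{proof}

\begin{remark}
Let \(\alpha\) be principal and \(p = P_{\mathbf 1}\), and apply the theorem to \(\overline{D-Z}\) as in Example~\ref{CMexample}. Then \((X,D_v)\) and \((H_0,D_0)\) are the two factors of~\cite[\S2.4]{CM}, and \(\nabla\) is given on \(\V\cA\) by the same formula as the connection used there. The coefficients \(y^\ast[D_h,x]\) of \(\nabla\) always lie in \(p\Omega^1_{D_h}p\), where \(\Omega^1_{D_h} = \overline{\sB[D_h,\cB]}\). The strong connection condition serves to make the connection take values in the smaller bimodule \(\Omega^1_{D_0}\) on \(\V\cA\); it is not needed for~\eqref{operators} or~\eqref{classes}.
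\end{remark}

\begin{example}
The theorem applies to new spectral triples even for the translation action of \(\bT\) on \(C(\bT)\). Let \(W\) be a non-zero finite-dimensional graded module over \(\Cl_n \hot \Cl_2\), let \(\gamma,\gamma'\) generate \(\Cl_2\), and let \(D = \gamma\partial_\theta + \iu\gamma'|\partial_\theta|\) on \(L^2(\bT,W)\), with \(\cA\) the trigonometric polynomials. Then \(\gamma\) defines a vertical geometry. However, no vertical geometry and remainder make this triple principal. Since \(\cA^G = \bC\), the strong connection condition \([D_h,\cA] \subseteq \overline{A[D_h,\cA^G]}\) would force \(D_h\) to commute with \(\cA\). The restriction \(D_{(k)}\) of \(D\) to the \(k\)th Fourier mode would then be linear in \(k\) up to a bounded error, whereas \(D_{(k)}/k = \iu\gamma + \operatorname{sign}(k)\iu\gamma'\).
\end{example}

\subsection{From factorisation to vertical geometry}
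For the converse, we adapt the lifting construction of Baaj--Julg~\cite{BJ}, in the complete form due to Mesland--Rennie~\cite{MR}. The commutators must now be bounded uniformly over all isotypical components, so we work with a larger ideal in place of the compact operators.

\begin{theorem}\label{lift}
For every \(y \in KK_n(\sB,\bC)\), there is a complete \(G\)-spectral triple \((\cA,H,D;U)\) for \(A\), with a faithful representation and a weak vertical geometry with \(\rho = 1\), such that \([D_h] = y\). Moreover, \(D_h\) anticommutes with every \(\gamma_i\), and
\begin{equation}\label{pythagoras}
 \Dom D = H^1 \cap \Dom D_h, \qquad \norm{D\xi}^2 = \norm{D_v\xi}^2 + \norm{D_h\xi}^2.
\end{equation}
\end{theorem}

\begin{proof}
Represent \(y\) by \((H,F)\), where \(F = F^\ast\) and \(\Cl_n \hot \sB\) acts non-degenerately. After adding a degenerate cycle, we may assume that it acts faithfully. Let
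\[
 J = \{x \in \bL(H) \mid x\sB + \sB x \subseteq \bK(H)\}.
\]
Then \(J\) contains \(1-F^2\), as well as \([F,w]\) for every multiplier \(w\) of \(\Cl_n \hot \sB\), and changing \(F\) by an element of \(J\) does not change \(y\).

We first normalise \(F\). Average \((-1)^{|w|}wFw^\ast\) over the finite group generated by the Clifford generators of \(\Cl_n \hot \Cl(\fg^\ast)\), and then average over \(G\). This changes \(F\) by an element of \(J\) and makes it \(G\)-invariant and supercommuting with both Clifford algebras. Next, choose an even approximate unit \(v_k \in A^G\) for \(A\) with \(v_0 = 0\) and \(v_{k+1}v_k = v_k\), and put \(\psi_k = (v_k-v_{k-1})^{1/2}\). As in~\cite[\S10.8]{HR}, let \(F' = \sum_k \psi_kF\psi_k\). For \(b \in \sB\),
\[
 (F'-F)v_lb = -\sum_{k \leq l+1}[F,\psi_k]\psi_kv_lb \in \bK(H),
\]
so \(F'-F \in J\). Also \(F'v_l = v_{l+2}F'v_l\). Replacing \(F\) by \(F'\), we may therefore assume that \(F\) is a multiplier of the \(C^\ast\)-algebra \(\mathcal H = \overline{A\bL(H)A}\), for which \(\{v_k\}\) is an approximate unit.

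Let \(\mathcal E\) be the separable \(G\)-\(C^\ast\)-algebra generated by \(A\), \(F\), \(\bK(H)\) and the Clifford algebras. It consists of multipliers of \(\mathcal H\), and \(J_0 = J \cap \mathcal E\) is an ideal in it. By averaging as before, choose a strictly positive contraction \(h \in J_0\) that is even, is \(G\)-invariant and commutes with the Clifford algebras. It is injective because \(\bK(H) \subseteq J_0\). Choose homogeneous elements \(a_1,a_2,\dotsc\) that span a dense \(G\)-invariant \(\ast\)-subalgebra of \(A\) consisting of \(G\)-finite vectors.

The convex hull of an approximate unit contains a quasicentral one~\cite{Arveson}. We can thus choose \(e_1,\phi_1,e_2,\phi_2,\dotsc\) in this order as follows. Put \(\Sigma_k = \{a_1,\dotsc,a_k,\phi_1,\dotsc,\phi_{k-1}\}\). Let \(e_k = f_k(h)\), where \(f_k : [0,1] \to [0,1]\) is continuous, vanishes near \(0\), equals \(1\) on \([1/k,1]\), and is such that
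\begin{align*}
 \norm{[e_k,x]} &\leq 2^{-k} \quad\text{for } x \in \{F\} \cup \Sigma_k,\\
 \norm{(1-e_k)x} &\leq 2^{-k} \quad\text{for } x \in \{1-F^2\} \cup [F,\Sigma_k].
\end{align*}
Then let \(\phi_k\) be a convex combination of elements \(v_l\) later than those already used, such that
\[
 \norm{[\phi_k,x]} \leq 2^{-k} \quad\text{for } x \in \{F,e_1,\dotsc,e_k\}.
\]
The function \(\sum_k(1-f_k)\) is continuous on \((0,1]\) and tends to infinity at \(0\). Hence \(N = \sum_k(1-e_k)\) is a positive self-adjoint operator with \((1+N)^{-1} \in J_0\). Applying the estimates to its partial sums shows that \(F,a_j,\phi_j \in \Lip(N)\), and that \(N(1-F^2)\), \(N[F,a_j]\) and \(N[F,\phi_j]\) are everywhere defined and bounded. Splitting the sum at \(k = j\) gives
\begin{equation}\label{uniform}
 \norm{[N,\phi_j]},\ \norm{N[F,\phi_j]} \leq j2^{-j} + 2^{-j} \leq 1.
\end{equation}

Define \(D_h = \frac12(NF+FN)\) on \(\Dom N\). It is a symmetric bounded perturbation of both \(FN\) and \(NF\). If \(\xi \in \Dom D_h^\ast\), then \(F\xi \in \Dom N\), so that \(\xi = F(F\xi) + (1-F^2)\xi \in \Dom N\). Thus \(D_h\) is self-adjoint, and \(\sB(D_h+\iu)^{-1} \subseteq \bK(H)\) because \((1+N)^{-1} \in J\). Let \(\cA\) be the algebra generated by the \(a_j\) and \(\phi_j\). It is stable under averaging over \(G\), so \(\cA^G\) is dense in \(A^G\). From \([NF,a] = N[F,a] \pm [N,a]F\) and~\eqref{uniform}, we obtain \(\cA \subseteq \Lip(D_h)\) and \(\sup_j\norm{[D_h,\phi_j]} < \infty\). Since \(D_h\) is \(G\)-invariant and supercommutes with the Clifford algebras, it defines a spectral triple for \(\sB\). Its class is \(y\) by Lemma~\ref{positive} and (S), because
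\[
 \operatorname{Re}\ip{D_h\xi}{F\xi} \geq \ip{NF\xi}{F\xi} - C\norm{\xi}^2 \geq -C\norm{\xi}^2.
\]

Finally, let \(D\) be the direct sum of the self-adjoint operators \((D_v+D_h)|_{P_\pi H}\), where \(\rho = 1\). The two terms anticommute, which gives~\eqref{pythagoras}. It follows that \(\cA \subseteq \Lip(D)\), that \([D,\phi_j] = [D_h,\phi_j]\), and that Definition~\ref{weak} is satisfied. For \(a \in A\), each \(aP_\pi(D+\iu)^{-1}\) is compact, and \(\norm{P_\pi(D+\iu)^{-1}} \to 0\) by~\eqref{elliptic} and~\eqref{pythagoras}. Hence \(a(D+\iu)^{-1}\) is compact.
\end{proof}

For this spectral triple, \([D,\gamma_i] = -2\partial_i\) on \(\Dom D\). In the language of~\cite{CM}, where \(n \geq m\) by convention, it has a bounded vertical geometry for which the zero remainder is geodesic. Together with Theorem~\ref{factor} and Example~\ref{CMexample}, this proves the following.

\begin{corollary}\label{image}
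Let \(n \geq m\). For \(x \in KK^G_n(A,\bC)\), the following are equivalent:
\begin{enumerate}
\item \(x\) factorises;
\item \(x\) is represented by a \(G\)-spectral triple with a weak vertical geometry;
\item \(x\) is represented by a complete \(G\)-spectral triple with a vertical geometry in the sense of~\cite{CM}.
\end{enumerate}
\end{corollary}

\begin{example}[cf.\ Goffeng--Mesland~\cite{GM}]\label{cuntz}
Not every spectral triple for a principal action factorises. Let \(d \geq 3\), and consider the tree in which each vertex has one parent and \(d\) labelled children. The Cuntz algebra \(\cO_d\) acts on \(\ell^2\) of the vertices, with \(S_i\) sending a vertex to its \(i\)th child, and the height function implements the gauge action. Let \(Q\) project onto a fixed vertex \(o\) and its descendants. Then \(D = (2Q-1)(1+\operatorname{dist}(o,\cdot))\) defines an odd \(\bT\)-spectral triple. It represents the Cuntz--Toeplitz extension, whose class in \(K^1(\cO_d) \cong \bZ/(d-1)\) is non-zero. It cannot factorise, because \(K^0(\cO_d^{\bT}) \cong \operatorname{Hom}(\bZ[1/d],\bZ) = 0\).
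\end{example}

\section{Factorisation of arbitrary \texorpdfstring{\(G\)}{G}-spectral triples}\label{sec3}

We now show that the failure in Example~\ref{cuntz} is caused by the infinite generation of the group \(\bZ[1/d]\). We first prove bijectivity of \(\eta_A^\ast\) when \(R(G)\) acts on \(A\) through integral elements, and we then reduce to this case by taking mapping cones. Koszul complexes over \(R(G)\) and reduction to a maximal torus were used to study \(KK^G\) by Meyer--Nest~\cite{MN07} and Goffeng~\cite{Goffeng}.

In this section, \(A\) is trivially graded, and \(E\) is a trivially graded separable \(C^\ast\)-algebra on which all groups act trivially. We use the triangulated structure of equivariant \(KK\)-theory~\cite{MN06}. By equivariant Bott periodicity, \(\Cl(\fg^\ast)\) is \(KK^G\)-equivalent to \(C_0(\fg)\), so we may treat \(\sB_G\) as a triangulated functor with values in trivially graded algebras. By Segal~\cite{Segal}, the ring \(R(G)\) is finitely generated, and \(R(T)\) is finite over it for a maximal torus \(T \subseteq G\).

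\subsection{Naturality of the wrong-way class}
We need an auxiliary compact Lie group \(L\). If \(A\) is a \(G \times L\)-algebra, then the cycle of Proposition-Definition~\ref{eta} with \(\rho = 1\) is \(L\)-equivariant. We obtain \(\eta_A \in KK^{G \times L}(A,\sB_GA)\), and hence a map
\begin{equation}\label{relative}
 \eta_A^\ast : KK^L_\ast(\sB_GA,E) \to KK^{G \times L}_\ast(A,E).
\end{equation}
Let \(G \times G\) act on \(G\) by left and right translation, and on \(\Cl(\fg^\ast)\) through its second factor. Let \(\delta_G \in KK^{G \times G}(C(G),\Cl(\fg^\ast))\) be the class of the Dirac operator \(-\sum_i\gamma_ir_i\) on \(L^2(G) \otimes \Cl(\fg^\ast)\), where \(r_i\) is the derivative of right translation along \(\e_i\). We let the second factor act on \(A\), and write \(j_G\) for descent with respect to that factor~\cite[\S3]{Kas88}. The map
\[
 \iota_A : A \to G \ltimes (C(G) \otimes A), \qquad a \mapsto \tilde aP_{\mathbf 1}, \quad \tilde a(g) = \alpha_{g^{-1}}(a),
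\]
is an equivariant isomorphism onto a full corner, and hence a \(KK^{G \times L}\)-equivalence.

\begin{lemma}\label{natural}
We have \(\eta_A = [\iota_A] \hot j_G(\delta_G \hot 1_A)\). In particular, \(\eta_A\) is natural for morphisms in \(KK^{G \times L}\).
\end{lemma}

\begin{proof}
The descended module is \(L^2(G) \otimes \sB_GA\), and the range of \(P_{\mathbf 1}\) consists of the functions \(g \mapsto u_g^{-1}b\) with \(b \in \sB_GA\). In terms of \(b\), the element \(\tilde a\) acts as \(a\), left translation acts as \(u\), and the Dirac operator acts as \(\sum_i\gamma_i\partial_i\), which is a bounded perturbation of \(D_v\). This proves the formula. The second factor is natural because exterior products commute. The first is natural for equivariant \(\ast\)-homomorphisms, and every morphism is a composite of these and their inverses~\cite{Meyer}.
\end{proof}

We let \(z \in R(G \times L)\) act on \(A\) by \(z1_A\) and on \(\sB_GA\) by \(\sB_G(z1_A)\). By the lemma, \eqref{relative} is linear over \(R(G \times L)\) and compatible with long exact sequences in \(A\).

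Write \(A \cone w\) for a cone of \(w1_A\), with exact triangle \(A \xrightarrow{w} A \xrightarrow{i} A \cone w \xrightarrow{q} A[1]\). If \(zi = 0\) and \(qz = 0\), then the action of \(z\) on \(A \cone w\) factors through \(q\), and so has square zero. This applies when \(z = w\), and also when \(z\) acts as zero on \(A\). We will use the following consequence repeatedly:
\begin{enumerate}
\item[(N)] The element \(w\) acts nilpotently on \(A \cone w\), and so does every element that acts nilpotently on \(A\). The same holds with \(\sB_GA\) and \(\sB_G(A \cone w)\) in place of \(A\) and \(A \cone w\).
\end{enumerate}

\subsection{Integral actions}
Write \(R(\bT) = \bZ[t^{\pm1}]\). Although \(KK^{\bT}(B,E)\) need not be a free extension of \(KK(B,E)\) for trivial actions, it still admits division with remainder.

\begin{lemma}\label{division}
Let \(B\) be an \(L\)-algebra on which \(\bT\) acts trivially. Let \(\Lambda\) be a commutative \(R(L)\)-algebra, free of finite rank, with an \(R(L)\)-algebra homomorphism \(\Lambda \to KK^L(B,B)\). Let \(w \in \Lambda[t]\) be monic of degree \(d\) with invertible constant term. Then \(w\) acts injectively on \(\mathcal N = KK^{\bT \times L}_\ast(B,E)\), and
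\[
 \mathcal N = w\mathcal N \oplus \bigoplus_{j=0}^{d-1}t^jKK^L_\ast(B,E).
\]
\end{lemma}

\begin{proof}
Decomposition into weight spaces gives the Green--Julg isomorphism
\[
 \mathcal N \cong KK^L_\ast(B,c_0(\bZ) \otimes E),
\]
under which \(t\) is the shift and \(t^jKK^L_\ast(B,E)\) is the \(j\)th summand. Now \(KK^L(c_0(\bZ),c_0(\bZ)) = \End_{R(L)}(R(L)[t^{\pm1}])\), and the action of this ring on \(\mathcal N\) commutes with that of \(\Lambda\). Since \(\Lambda\) is free of finite rank, \(\mathcal N\) is thus a module over \(\End_\Lambda(\Lambda[t^{\pm1}])\). In this ring, let \(e\) be the coordinate projection onto degrees \(0,\dotsc,d-1\). Division with remainder gives \(\Lambda[t^{\pm1}] = w\Lambda[t^{\pm1}] \oplus \operatorname{ran}e\). The quotient and remainder maps \(q\) and \(r\) satisfy
\[
 qw = 1, \qquad wq + er = 1, \qquad qe = 0.
\]
On \(\mathcal N\), these relations show in turn that \(w\) is injective, that \(\mathcal N = w\mathcal N + e\mathcal N\), and that this sum is direct.
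\end{proof}

\begin{definition}
A \(G \times L\)-algebra \(A\) is \emph{integral over \(R(L)\)} if the image of \(R(G \times L)\) in \(KK^{G \times L}(A,A)\) is an integral \(R(L)\)-algebra.
\end{definition}

\begin{proposition}\label{integral}
If \(A\) is integral over \(R(L)\), then~\eqref{relative} is bijective.
\end{proposition}

\begin{proof}
First, let \(G = \bT\). We use an equivariant form of the dual Pimsner--Voiculescu sequence (cf.~\cite{Wahl,Goffeng}). Write \(R(\bT \times \bT) = \bZ[t^{\pm1},s^{\pm1}]\). Up to sign, \(\delta_\bT\) is the class of the Toeplitz extension \(0 \to \bK \to \mathcal T \to C(\bT) \to 0\), on which \(\bT \times \bT\) acts through the gauge action. The unital map \(\bC \to \mathcal T\) is a gauge-equivariant \(KK\)-equivalence~\cite{Pimsner}, under which the vacuum projection has class \(1-(s/t)^{\pm1}\). Up to a unit, this is \(t-s\), so there is an exact triangle
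\[
 \bC \xrightarrow{t-s} \bC \to C(\bT) \xrightarrow{\pm\delta_\bT} \bC[1].
\]
Tensor with \(A\) and descend. By Lemma~\ref{natural}, this gives an exact triangle
\[
 B \xrightarrow{t-\beta} B \to A \xrightarrow{\pm\eta_A} B[1]
\]
in \(KK^{\bT \times L}\), where \(B = \bT \ltimes A\), \(B[1] \cong \sB_\bT A\), and \(\beta \in KK^L(B,B)\) is the descent of \(t1_A\). By integrality, \(f(t+t^{-1})1_A = 0\) for some monic polynomial \(f\) over \(R(L)\) of degree \(d \geq 1\). Hence \(s \mapsto \beta\) defines a homomorphism from
\[
 \Lambda = R(L)[s]/\bigl(s^df(s+s^{-1})\bigr)
\]
to \(KK^L(B,B)\). The algebra \(\Lambda\) is free of rank \(2d\), and \(s\) is invertible in it. By Lemma~\ref{division} with \(w = t-s\), the map \(t-\beta\) is injective on \(KK_\ast^{\bT \times L}(B,E)\), and \(KK^L_\ast(B,E)\) is a complement to its range. The long exact sequence of the triangle now shows that~\eqref{relative} is bijective.

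Next, let \(G = \bT \times T'\) be a torus. Then \(\sB_GA = \sB_{T'}\sB_\bT A\). The vertical Dirac operator of \(G\) is the sum of the anticommuting operators of \(\bT\) and \(T'\), so Ku\v{c}erovsk\'y's criterion~\cite[Thm.\ 13]{Kuc} gives \(\eta^G_A = \eta^{\bT}_A \hot \eta^{T'}_{\sB_\bT A}\). Thus~\eqref{relative} is the composite
\[
 KK^L_\ast(\sB_GA,E) \to KK_\ast^{T' \times L}(\sB_\bT A,E) \to KK_\ast^{G \times L}(A,E).
\]
The second map is bijective by the case of the circle, with \(T' \times L\) in place of \(L\). Since descent is \(R(T' \times L)\)-linear, \(\sB_\bT A\) is integral over \(R(L)\), so the first map is bijective by induction on the dimension.

Finally, let \(G\) be arbitrary, with maximal torus \(T\). The Dolbeault operator of \(G/T\) has equivariant index \(1\)~\cite{Atiyah}, so \(A\) is a retract of \(A' = C(G/T) \otimes A\) in \(KK^{G \times L}\). By naturality, it suffices to treat \(A'\). Green's imprimitivity theorem, which is compatible with descent~\cite[\S3]{Kas88}, identifies \(j_G(\delta_G \hot 1_{A'})\) with \(j_T(\delta_G \hot 1_A)\). A \(T\)-invariant complex structure on \(\fg/\ft\) gives a \(T\)-equivariant Morita equivalence between \(\Cl(\fg^\ast)\) and \(\Cl(\ft^\ast)\), together with an invariant spin\(^c\) Dirac operator \(D_{G/T}\). The classical factorisation of the Dirac class along the fibration \(G \to G/T\)~\cite{CS,KS} then reads
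\[
 \delta_G = \Ind_T^G(\delta_T) \hot_{C(G/T)} [D_{G/T}] \in KK^{G \times T}(C(G),\Cl(\ft^\ast)),
\]
where we induce in the first factor. This induction commutes with descent in the second factor. By Lemma~\ref{natural}, \(\eta^G_{A'}\) therefore agrees with \(\Ind_T^G(\eta^T_A) \hot_{C(G/T)} [D_{G/T}]\) up to Morita equivalences of source and target. Thus \(\eta_{A'}^\ast\) is identified with the composite
\[
 KK^L_\ast(\sB_TA,E) \xrightarrow{(\eta^T_A)^\ast} KK^{T \times L}_\ast(A,E) \to KK_\ast^{G \times L}(C(G/T) \otimes A,E),
\]
in which the second map is \(x \mapsto \Ind_T^G(x) \hot_{C(G/T)} [D_{G/T}]\). That map is Kasparov's Poincar\'e duality isomorphism for \(G/T\)~\cite[Thm.\ 4.10]{Kas88}. Since \(R(T)\) is finite over \(R(G)\), the \(T \times L\)-algebra \(A\) is still integral over \(R(L)\), so the first map is also bijective.
\end{proof}

Integrality is a condition on \(A\), and we want a condition on its base. To pass between the two, we compute the equivariant \(K\)-homology of an arbitrary algebra from finitely many copies of its base, at the price of an auxiliary torus. Fix ring generators \(f_1,\dotsc,f_k\) of \(R(G)\), let \(R(\bT^k) = \bZ[t_1^{\pm1},\dotsc,t_k^{\pm1}]\), and put \(w_i = t_i^2 - f_it_i + 1\).

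\begin{proposition}\label{transfer}
Let \(A\) be any \(G\)-algebra, let \(\bT^k\) act trivially on it, and put \(Y = \sB_G(A \cone w_1 \cone \dotsb \cone w_k)\). There is an \(R(G)\)-linear isomorphism
\[
 KK^{\bT^k}_{\ast+k}(Y,E) \cong KK^G_\ast(A,E)^{\oplus 2^k},
\]
which is natural in \(E\).
\end{proposition}

\begin{proof}
Put \(A_0 = A\), and form \(A_i = A_{i-1} \cone w_i\) in \(KK^{G \times \bT^i}\). Apply Lemma~\ref{division} to \(B = A_{i-1}\) and \(w = w_i\), with \(L = G \times \bT^{i-1}\) and \(\Lambda = R(L)\). The long exact sequence of the cone gives
\[
 KK_{\ast+1}^{G \times \bT^i}(A_i,E) \cong KK_\ast^{G \times \bT^{i-1}}(A_{i-1},E)^{\oplus 2}.
\]
By (N), every \(f_i - t_i - t_i^{-1}\) acts nilpotently on \(A_k\), so \(A_k\) is integral over \(R(\bT^k)\). Proposition~\ref{integral} now identifies \(KK_\ast^{G \times \bT^k}(A_k,E)\) with \(KK_\ast^{\bT^k}(Y,E)\). All of these maps are \(R(G)\)-linear and natural in \(E\).
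\end{proof}

\subsection{Existence and uniqueness of factorisations}
We can now prove the first half of the main result.

\begin{theorem}\label{bijective}
Let \(A\) be a trivially graded separable \(G\)-\(C^\ast\)-algebra with base \(\sB\). Suppose that the image of \(R(G)\) in \(KK(\sB,\sB)\) is a finitely generated group; this holds whenever \(\sB\) satisfies the UCT and \(K_\ast(\sB)\) is a finitely generated group. Then
\[
 \eta_A^\ast : KK_\ast(\sB,E) \to KK^G_\ast(A,E)
\]
is bijective for every \(E\).
\end{theorem}

\begin{proof}
Write \(h_1(A)\) and \(h_2(A)\) for the source and target. Let \(z_1,\dotsc,z_l\) generate the kernel \(I\) of \(R(G) \to KK(\sB,\sB)\). Each \(z_j\) annihilates \(h_1(A)\). By (N), it acts nilpotently on the algebra \(Y\) of Proposition~\ref{transfer}, and hence on \(h_2(A)\).

Put \(A_0 = A\). Suppose that \(A_{i-1}\) is defined and that every \(z_j\) acts nilpotently on \(h_1(A_{i-1})\) and \(h_2(A_{i-1})\). Choose \(n_i\) such that \(z_i^{n_i}\) annihilates both groups, and put \(A_i = A_{i-1} \cone z_i^{n_i}\). For \(\nu = 1,2\), the long exact sequence reduces to
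\begin{equation}\label{short}
 0 \to h_\nu(A_{i-1})[1] \to h_\nu(A_i) \to h_\nu(A_{i-1}) \to 0.
\end{equation}
In particular, every \(z_j\) acts nilpotently on \(h_\nu(A_i)\), and the construction continues.

By (N), some power of \(I\) annihilates \(1_{A_l}\). Since \(R(G)/I\) is finite over \(\bZ\), the algebra \(A_l\) is integral over \(\bZ\), and \(\eta_{A_l}^\ast\) is bijective by Proposition~\ref{integral}. Now \(\eta^\ast\) is a morphism between the two sequences~\eqref{short}. If it is bijective on the middle terms, then it is injective on the left terms and surjective on the right terms, so that \(\eta^\ast_{A_{i-1}}\) is bijective. The theorem follows by downward induction on \(i\).
\end{proof}

Combining this with Example~\ref{principal} and Corollary~\ref{image}, we obtain a factorisation theorem with no hypothesis on the spectral triple.

\begin{corollary}\label{every}
Let \((A,\alpha)\) be principal, and suppose that \(\V A^G\) satisfies the UCT and has finitely generated \(K\)-theory. Then the class of every \(G\)-spectral triple for \(A\) is the product of the wrong-way class of~\cite{CM} with a unique class in \(KK_\ast(\V A^G,\bC)\). It is also the class of a complete \(G\)-spectral triple with a vertical geometry.
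\end{corollary}

\begin{example}
If the adjoint representation lifts to \(\operatorname{Spin}^c\), then \(\V A^G\) is \(KK\)-equivalent to \(A^G\) up to a shift of degree, and the hypothesis concerns \(A^G\) alone. Thus Corollary~\ref{every} applies to the \(\bT\)-algebra \(C(\mathrm{SU}_q(2))\), \(0<q<1\), whose base is the unitisation of \(\bK\). It applies to the \(\mathrm{SU}(2)\)-algebra \(C(S^7_\theta)\), whose base is \(KK\)-equivalent to \(C(S^4)\). It also applies to the dual action on \(\bZ^m \ltimes C(P)\), for any action of \(\bZ^m\) by homeomorphisms of a finite complex \(P\), equicontinuous or not.
\end{example}

\subsection{Necessity of finite generation}
The second half of the main result shows that the hypothesis of finite generation is sharp.

\begin{theorem}\label{sharp}
Suppose that \(\sB\) satisfies the UCT and that \(K_\ast(\sB)\) is a finitely generated \(R(G)\)-module. Then the range of \(\eta_A^\ast : KK_\ast(\sB,\bC) \to KK^G_\ast(A,\bC)\) is a finitely generated group, and the following are equivalent:
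\begin{enumerate}
\item\label{s1} \(K_\ast(\sB)\) is a finitely generated group;
\item\label{s2} \(\eta_A^\ast\) is injective;
\item\label{s3} \(\eta_A^\ast\) is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that \(E \mapsto KK^G(A,E)\) commutes with countable direct sums. The algebra \(Y\) of Proposition~\ref{transfer} is obtained from \(\sB\), with the trivial \(\bT^k\)-action, by taking \(k\) cones. Hence it lies in the localising subcategory of \(KK^{\bT^k}\) generated by \(\bC\), and \(K^{\bT^k}_\ast(Y)\) is finitely generated over the Noetherian ring \(R(G \times \bT^k)\). Since the \(w_i\) act nilpotently, it is even finitely generated over \(R(\bT^k)\), which has finite global dimension. Map a finite sum of shifts of \(\bC\) to \(Y\) so as to induce a surjection in \(K^{\bT^k}_\ast\). Unless \(K^{\bT^k}_\ast(Y)\) is already projective, passing to the cone lowers the projective dimension. After finitely many steps, we reach an object of the same subcategory with finitely generated projective \(K\)-theory, which is a retract of a finite sum of shifts of \(\bC\). Thus \(Y\) is built from \(\bC\) by finitely many cones and retracts. It follows that \(KK^{\bT^k}(Y,\cdot\,)\) commutes with countable direct sums, and Proposition~\ref{transfer} proves the claim.

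Write \(K_\ast(\sB)\) as an increasing union of finitely generated subgroups. By the UCT~\cite{RS}, we can realise these by algebras \(B_i\) in the bootstrap class and the inclusions by \(KK\)-classes, and \(\sB\) is then their homotopy colimit. By the claim, \(KK^G(A,\sB) = \varinjlim KK^G(A,B_i)\), so \(\eta_A\) factors through some \(B_i\). Therefore \(\eta_A^\ast\) factors through the finitely generated group \(K^\ast(B_i)\).

Condition~(\ref{s1}) implies the other two by Theorem~\ref{bijective}. An Abelian group \(\Gamma\) is finitely generated whenever \(\operatorname{Hom}(\Gamma,\bZ)\) and \(\operatorname{Ext}(\Gamma,\bZ)\) are countable~\cite[Prop.\ 3F.12]{Hatcher}. So, for an algebra satisfying the UCT, finite generation of \(K^\ast\) implies that of \(K_\ast\), and vanishing of \(K^\ast\) implies that of \(K_\ast\). In particular, (\ref{s2}) implies~(\ref{s1}).

Finally, assume~(\ref{s3}). Then \(KK^G_\ast(A,\bC)\) is a finitely generated group, so its annihilator \(I \subseteq R(G)\) is such that \(R(G)/I\) is finite over \(\bZ\). Let \(\fm = (z_1,\dotsc,z_l)\) be a maximal ideal that does not contain \(I\), and put \(A_0 = A\) and \(A_i = A_{i-1} \cone z_i\). The group \(KK^G_\ast(A_l,\bC)\) is annihilated by powers of both \(I\) and \(\fm\), so it vanishes. Since \(R(G)/\fm\) is a finite field, \(A_l\) is integral over \(\bZ\). Proposition~\ref{integral} gives \(K^\ast(\sB_GA_l) = 0\), and hence \(K_\ast(\sB_GA_l) = 0\).

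The \(R(G)\)-modules \(M_i = K_\ast(\sB_GA_i)\) are finitely generated, and \(M_{i-1}/z_iM_{i-1}\) embeds in \(M_i\). By Nakayama's lemma and downward induction, \((M_0)_\fm = 0\). Thus every maximal ideal that contains the annihilator of \(M_0 = K_\ast(\sB)\) also contains \(I\). Since \(R(G)\) is a Noetherian Jacobson ring, some power \(I^r\) annihilates \(K_\ast(\sB)\). As \(R(G)/I^r\) is finite over \(\bZ\), this proves~(\ref{s1}).
\end{proof}

\begin{example}
Let \(Q\) be a \(d \times d\) matrix of zeros and ones with no zero row or column. The gauge action on the Cuntz--Krieger algebra \(\cO_Q\) is principal. Its fixed point algebra is AF, with \(K_0\)-group \(\varinjlim(\bZ^d,Q^{\mathsf T})\), which has \(d\) generators over \(R(\bT)\). This group is finitely generated exactly when \(Q^{\mathsf T}\) is invertible on the lattice \(\bZ^d/\ker(Q^{\mathsf T})^d\). Hence every class in \(KK^\bT_\ast(\cO_Q,\bC)\) factorises if and only if the product of the non-zero eigenvalues of \(Q\) is \(\pm1\).
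\end{example}

We conclude with the equivariant index. In the presence of a vertical geometry, its vanishing is proved in~\cite[\S\S2.3--2.4]{CM} when there is a geodesic remainder, or when the triple is principal and the adjoint representation lifts to \(\operatorname{Spin}\). Neither assumption is needed.

\begin{corollary}[cf.\ Forsyth--Rennie~\cite{FR}, \'Ca\'ci\'c--Mesland~\cite{CM}]
Let \(G\) be non-trivial, and let \(A\) be unital and possibly graded. If \((\cA,H,D;U)\) admits a weak vertical geometry, then \([(\bC,H,D;U)] = 0\) in \(KK^G_n(\bC,\bC)\).
\end{corollary}

\begin{proof}
The restriction of \(\eta_A\) to \(\bC\) is the image of \(\eta_\bC\) under \(\sB_G\bC \to \sB_GA\). By Theorem~\ref{factor}, it therefore suffices to show that \(\eta_\bC^\ast = 0\). Its range is an ideal of \(KK^G_\ast(\bC,\bC) = R(G)\). By Theorem~\ref{lift}, every element of this ideal is the index of an operator satisfying~\eqref{pythagoras}. By~\eqref{elliptic}, the kernels of all such operators involve only a fixed finite subset of \(\widehat G\), so the ideal has finite rank. Since \(R(G)\) is an integral domain of infinite rank, the ideal is zero.
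\end{proof}

\section{Outlook}

Two matters are not settled here. First, Corollary~\ref{every} concerns classes: it replaces a given operator by one that splits exactly, and it gives no control over the spectrum of the replacement.

\begin{question}
Under the hypotheses of Corollary~\ref{every}, does the class of a finitely summable \(G\)-spectral triple have a finitely summable representative with a vertical geometry?
\end{question}

Second, the strong connection condition is not needed for factorisation, but it does enter the definition of the space of principal connections in~\cite[\S3]{CM}. We have not shown that the spectral triples of Theorem~\ref{lift} satisfy it.

\begin{question}
For a principal action, is every class that factorises represented by a spectral triple that also satisfies the strong connection condition?
\end{question}

\end{document}
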